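\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Via}{\mathcal{V}}
\newcommand{\Fam}{\mathcal{P}}
\newcommand{\Thst}{\Theta^{\ast}}

\begin{document}

\title{Coalition-Proof Implementation on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Which social goals can be achieved when agents are free to collude but cannot
bind one another? We give a necessary and sufficient condition for full
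implementation in coalition-proof Nash equilibrium. It holds for any number of
agents, any set of outcomes and any domain of preferences, without transfers
or no-veto power. In finite environments, finite mechanisms always suffice.
Implementability can be decided in polynomial time for each fixed number of
agents, and is PSPACE-hard when that number varies. As an application, we show
that the plurality rule is implementable if and only if the number of voters
is odd, and that it is implementable for every number of voters once ties are
broken by seniority. In large electorates, no other scoring rule and no
Condorcet-consistent rule is implementable.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

People talk before they act. Members of a committee compare notes before a
ballot, and firms sound each other out before a tender. The understandings
they reach can seldom be enforced in court, so a joint plan is worth only as
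much as the participants' willingness to stick to it. Nash equilibrium ignores
such plans. Strong equilibrium takes all of them seriously, including those
that some of the conspirators would betray at once. The \emph{coalition-proof
Nash equilibrium} of \citet{BPW} takes the middle course: a deviation counts
only if no subgroup of the deviators has a further deviation that counts.

For Nash and strong equilibrium, the rules that a planner can implement in
abstract environments were characterized by \citet{MR} and \citet{DSa,DSb}.
For coalition-proof equilibrium, the question goes back to \citet{BW}.
\citet{Boylan} obtained a characterization that he applied to economies with
money, and \citet{KP} later gave necessary conditions for abstract social
choice correspondences. To our knowledge, no condition has been shown to be
both necessary and sufficient on arbitrary domains, which include those of
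voting. We provide one.

\medskip
\noindent\textbf{Main Result} (informal). \textit{Let each agent announce a
state and an outcome that is optimal in it. A rule is implementable in
coalition-proof equilibrium if and only if, at every profile of announcements,
some outcome survives an explicit test of objections and counter-objections,
and the announced outcome survives whenever the agents agree. The test refers
only to preferences and to the rule.}
\medskip

The difficulty lies in the way unwanted equilibria are removed. To break one,
the planner may have to offer a coalition a deviation that is self-enforcing.
She must then restrict what each subgroup can obtain after the deviation.
Messages designed for different deviations can be sent at the same time, and
the restrictions attached to them might leave no feasible outcome. They might
also create new equilibria, whose removal calls for yet more restrictions.

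Our key lemma shows that these conflicts can always be avoided. The planner
needs to enlist a coalition only when none of its subgroups could do the job.
In that case, the restrictions that make its deviation self-enforcing are
already implied by the restrictions in force, and implied restrictions can all
be imposed together at no cost. The only conflicts that matter are therefore
those among the equilibria that the planner wants to keep.

Two further sets of results show what the condition delivers. First, in finite
environments it can be checked by iterated deletion, in polynomial time for
each fixed number of agents. When the number of agents varies the problem is
PSPACE-hard, so one should not expect a simple variant of monotonicity to
replace it. Second, the condition settles the status of the plurality rule.
Weighted plurality is implementable exactly when the electorate cannot be
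split into two parts of equal weight. This yields an efficient,
non-dictatorial, single-valued rule that is implementable on the unrestricted
domain for any three or more voters.

Section~\ref{sec:literature} reviews earlier work and Section~\ref{sec:model}
introduces the framework. Section~\ref{sec:char} proves the characterization,
and Section~\ref{sec:voting} applies it to voting.
Section~\ref{sec:conclusion} concludes. The computational results are proved
in the Appendix.

\section{Related Literature}
\label{sec:literature}

\paragraph{Coalition-proof implementation.}
\citet{BW} were the first to use coalition-proofness for the implementation of
social choice rules. Our closest antecedent is \citet{Boylan}. He gives a
necessary and sufficient condition under complete information, and deduces
that every choice function is implementable when utilities are bounded in all
variables except money and are analytic or quasi-linear.\footnote{Our account
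of Boylan's theorem rests on its published abstract, and we do not attempt a
formal comparison of the two conditions. None of our proofs uses that
theorem.} It is thus already known that the monotonicity condition of
\citet{Maskin} is not necessary. \citet{KP} characterize the effectivity
functions of game forms that have a coalition-proof equilibrium at every
profile: they are the maximal and superadditive ones. From this they derive
necessary conditions for implementation. Our Example~\ref{ex:halves} is an
obstruction of the same kind.

\paragraph{Complete characterizations.}
Mixing messages from different equilibria must produce some outcome, and that
outcome inherits restrictions from each of them. This observation underlies
the two-agent theorems of \citet{MR} and \citet{DSa}, and the
strong-equilibrium theorem of \citet{DSb}. We use it in the form given by
\citet{SLJ} for Berge equilibrium, namely a selection $w(\sigma)$ defined on
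all profiles $\sigma$ of announcements, which also serves as the mechanism's
default outcome. Checking implementability by iterated deletion is an idea of
\citet{Sjostrom}, carried over to strong equilibrium by \citet{Suh}. Our
self-supporting families are defined in the manner of the self-generating sets
of \citet{APS}, and the contests in our mechanism are a pairwise form of the
modulo game \citep{Saijo}. What is new is the treatment of restrictions
created by deviations, in Lemma~\ref{lem:free} and Claim~\ref{cl:carry}.

\paragraph{Voting rules.}
With three or more outcomes and unrestricted strict preferences, an onto,
monotonic, single-valued rule is dictatorial \citep{MS}. Hence so is every
onto single-valued rule that is implementable in Nash or strong equilibrium.
Undominated Nash equilibrium is far more permissive \citep{PS}, but the
general construction uses unbounded mechanisms \citep{Jackson}. Our negative
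result for Condorcet-consistent rules adapts the conflict between the
Condorcet principle and ``later-no-harm'' noted by \citet{Woodall}.

\section{The Model}
\label{sec:model}

\subsection*{Agents, States, and Rules}

Let $N=\{1,\dots,n\}$ be the set of agents, where $n\ge2$. The set $X$ of
outcomes and the set $\Theta$ of states are nonempty and otherwise arbitrary.
At state $\theta$, agent $i$ has a complete and transitive preference over $X$
with strict part $P_i(\theta)$. A \emph{coalition} is a nonempty subset of
$N$, and the letters $S,T,U$ always denote coalitions. We write
$y\,P_S(\theta)\,x$ if $y\,P_i(\theta)\,x$ for all $i\in S$.

A \emph{social choice rule} (SCR) $F$ selects a nonempty set
$F(\theta)\subseteq X$ at each state. Its graph is
$G=\{(x,\theta):x\in F(\theta)\}$.

\subsection*{Mechanisms and Coalition-Proof Equilibrium}

A \emph{mechanism} is a pair $(M,g)$ with $M=\prod_{i\in N}M_i$ and
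$g\colon M\to X$. We write $m_{-S}$ for the messages of the agents outside
$S$. Strategies are pure throughout. The next definition is recursive in the
size of $T$.

\begin{definition}[Coalition-proof equilibrium]
Coalition $T$ \emph{blocks} $m\in M$ at $\theta$ if there is $m'\in M$ such
that $m'_{-T}=m_{-T}$, $g(m')\,P_T(\theta)\,g(m)$, and no $U\subsetneq T$
blocks $m'$ at $\theta$. A \emph{coalition-proof equilibrium} at $\theta$ is a
profile that no coalition blocks at $\theta$.
\end{definition}

This is the notion of \citet{BPW}. Indeed, by induction on $|S|$, the profile
$m_S$ is self-enforcing in their sense, in the game obtained by freezing
$m_{-S}$, exactly when no $T\subsetneq S$ blocks $m$. It is coalition-proof in
that game exactly when no $T\subseteq S$ blocks $m$.

\begin{definition}[Implementation]
A mechanism \emph{implements} $F$ if, at every $\theta$, the set of outcomes
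of its coalition-proof equilibria is $F(\theta)$. If some mechanism does so,
$F$ is \emph{implementable}.
\end{definition}

\subsection*{Guarantees and Objections}

A \emph{guarantee} is a triple $(S,x,\theta)$ with $x\in X$ and
$\theta\in\Theta$. It stands for the assurance that, at $\theta$, coalition
$S$ has no self-enforcing way of doing better than $x$. It is \emph{vacuous}
if no $y$ satisfies $y\,P_S(\theta)\,x$. In a given mechanism, the guarantee
\emph{holds at} $m$ if every $m'$ with $m'_{-S}=m_{-S}$ and
$g(m')\,P_S(\theta)\,x$ is blocked at $\theta$ by some $T\subsetneq S$.
Whether it holds depends only on $m_{-S}$, and
\begin{equation}\label{eq:holds}
S\text{ does not block }m\text{ at }\theta
\iff (S,g(m),\theta)\text{ holds at }m .
\end{equation}

When $T$ deviates, guarantees against coalitions containing $T$ remain in
force. If the deviation is self-enforcing at $\theta$ and yields $z$, it also
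creates guarantees against the subgroups of $T$. For a set $K$ of guarantees
we therefore put
\[
K^T=\{(S,x,\theta')\in K: T\subseteq S\},\qquad
J(T,z,\theta)=\{(U,z,\theta):U\subsetneq T\}.
\]
Note that $J(T,z,\theta)$ is empty when $T$ is a singleton.

The remaining definitions make no reference to a mechanism. A \emph{position}
is a pair $(y,K)$ consisting of an outcome and a set of guarantees.

\begin{definition}[Viability]\label{def:viable}
Let $\Fam$ be a family of positions. A pair $(T,z)$ is an \emph{objection to
$(y,K)$ at $\theta$ within $\Fam$} if
\[
z\,P_T(\theta)\,y\quad\text{and}\quad
\bigl(z,\;K^T\cup J(T,z,\theta)\bigr)\in\Fam .
\]
The family is \emph{self-supporting} if each $(y,K)\in\Fam$ satisfies:
\begin{enumerate}[(a)]
\item whenever $y\notin F(\theta)$, there is an objection to $(y,K)$ at
$\theta$ within $\Fam$;
\item whenever $(S,x,\theta)\in K$ and $y\,P_S(\theta)\,x$, there is an
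objection $(T,z)$ to $(y,K)$ at $\theta$ within $\Fam$ with $T\subsetneq S$.
\end{enumerate}
Let $\Via$ be the union of all self-supporting families. Its members are
called \emph{viable}. An \emph{objection}, without qualification, is an
objection within $\Via$.
\end{definition}

Part (a) says that unwanted outcomes can be upset. Part (b) says that a gain
which threatens a guarantee can be upset from inside the coalition that
enjoys it.

\subsection*{Profiles of Announcements}

An \emph{announcement profile} is an element $\sigma$ of $G^N$. In a
\emph{partial} profile $\tau\in(G\cup\{*\})^N$, the agents with $\tau_i=*$ are
silent. Let $\tau\setminus T$ be obtained from $\tau$ by silencing the members
of $T$. Think of announcing $(x,\theta)$ as playing one's part in an
equilibrium that yields $x$ at $\theta$. The guarantees that $\tau$ inherits
from these equilibria are
\[
K(\tau)=\{(S,x,\theta):(x,\theta)\in G\text{ and }\tau_j=(x,\theta)
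\text{ for all }j\notin S\}.
\]
In particular, $K(\tau)$ contains $(N,x,\theta)$ for every $(x,\theta)\in G$.
Directly from the definition,
\begin{equation}\label{eq:silence}
K(\tau)^T=K(\tau\setminus T).
\end{equation}

\begin{definition}[Condition $\kappa$]
A SCR satisfies \emph{Condition $\kappa$} if there is a function
$w\colon G^N\to X$ such that
\begin{enumerate}[(i)]
\item $(w(\sigma),K(\sigma))$ is viable for every $\sigma\in G^N$; and
\item $w(\sigma)=x$ whenever $\sigma_i=(x,\theta)$ for all $i\in N$.
\end{enumerate}
\end{definition}

\section{The Characterization}
\label{sec:char}

Condition $\kappa$ asks that guarantees coming from different equilibria be
compatible. It does not ask this of guarantees coming from unrelated
deviations, although a mechanism has to cope with those as well. We begin with
the property of viability that closes this gap.

\subsection{A Key Property: Implied Guarantees Cost Nothing}

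\begin{lemma}\label{lem:down}
The family $\Via$ is self-supporting. If $(y,K)$ is viable and $L\subseteq K$,
then $(y,L)$ is viable.
\end{lemma}

\begin{proof}
An objection within a family is an objection within any larger family, which
gives the first statement. For the second, let
$\Fam=\{(y,L):L\subseteq K\text{ for some }(y,K)\in\Via\}$. If $L\subseteq K$,
then $L^T\subseteq K^T$, so every objection to $(y,K)$ is an objection to
$(y,L)$ within $\Fam$. Thus $\Fam$ is self-supporting.
\end{proof}

Say that $K$ \emph{implies} $(S,x,\theta)$ if there is no $z$ such that
$(S,z)$ is an objection to $(x,K)$ at $\theta$. Let $I(K)$ be the set of
guarantees implied by $K$. Whether $K$ implies $(S,x,\theta)$ depends only on
$K^S$. By Lemma~\ref{lem:down}, the implication persists when $K^S$ is
enlarged. Since $K^S\subseteq K^T$ whenever $T\subseteq S$, it follows that
\begin{equation}\label{eq:inherit}
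I(K)^T\subseteq I(K')\qquad\text{whenever }K^T\subseteq K'.
\end{equation}

\begin{lemma}[Implied guarantees]\label{lem:free}
Let $L\subseteq K\cup I(K)$.
\begin{enumerate}[\upshape(i)]
\item If $(y,K)$ is viable, then so is $(y,L)$.
\item $I(L)\subseteq I(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I_r(K)$ consist of the guarantees in $I(K)$ whose coalition has at
most $r$ members, and put
\[
\Fam_r=\{(y,L):L\subseteq K\cup I_r(K)\text{ for some }(y,K)\in\Via\}.
\]
We show by induction on $r$ that $\Fam_r\subseteq\Via$. The case $r=0$ is
Lemma~\ref{lem:down}, and the case $r=n$ is the assertion. Let $r\ge1$. We
check that $\Fam_r$ is self-supporting, so take $(y,K)\in\Via$ and
$L\subseteq K\cup I_r(K)$.

First, every objection $(T,z)$ to $(y,K)$ at $\theta$ is an objection to
$(y,L)$ at $\theta$ within $\Fam_r$. To see this, put
$K'=K^T\cup J(T,z,\theta)$. Then $(z,K')\in\Via$, and \eqref{eq:inherit} gives
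$L^T\cup J(T,z,\theta)\subseteq K'\cup I_r(K')$. This establishes (a) for
$(y,L)$, and also (b) for the guarantees in $L\cap K$.

It remains to consider $(S,x,\theta)\in I_r(K)$ with $y\,P_S(\theta)\,x$. By
the previous paragraph, it is enough that some $T\subsetneq S$ has an
objection to $(y,K)$ at $\theta$. Suppose that none does. Then
$J(S,y,\theta)\subseteq I_{r-1}(K)$, so the position
$(y,K^S\cup J(S,y,\theta))$ belongs to $\Fam_{r-1}\subseteq\Via$. Hence
$(S,y)$ is an objection to $(x,K)$ at $\theta$. This contradicts
$(S,x,\theta)\in I(K)$.

(ii) Suppose $(S,x,\theta)\notin I(K)$. Then there is $z$ with
$z\,P_S(\theta)\,x$ and $(z,K')\in\Via$, where $K'=K^S\cup J(S,z,\theta)$. By
\eqref{eq:inherit}, $L^S\cup J(S,z,\theta)\subseteq K'\cup I(K')$. By (i),
$(S,z)$ is an objection to $(x,L)$ at $\theta$, so $(S,x,\theta)\notin I(L)$.
\end{proof}

\subsection{A Divided Society}

Conflicts among the guarantees in $K(\sigma)$ do occur. The following example
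is the simplest one.

\begin{example}\label{ex:halves}
Let $X$ be finite, and split $N$ into two coalitions $A$ and $B$. At $\theta$,
the members of $A$ share a strict ranking with $a$ first and $b$ last, and the
members of $B$ share one with $b$ first and $a$ last, where $a\ne b$. We claim
that Condition $\kappa$ fails if $a,b\in F(\theta)$.

Let $A$ announce $(a,\theta)$ and $B$ announce $(b,\theta)$. Then $K(\sigma)$
contains both $(B,a,\theta)$ and $(A,b,\theta)$. Suppose that
$(w(\sigma),K(\sigma))$ is viable. By Lemma~\ref{lem:down}, $w(\sigma)$ is
among the outcomes $y$ for which $(y,\{(B,a,\theta)\})$ is viable. Take the
best such $y$ for $B$. If $y\ne a$, then (b) provides an objection $(T,z)$
with $T\subsetneq B$. The guarantee $(B,a,\theta)$ survives this objection, so
$z$ is a better outcome with the same property, which is impossible. Hence
$y=a$, and so $w(\sigma)=a$. By symmetry $w(\sigma)=b$, a contradiction. \qed
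\end{example}

\subsection{The Characterization Theorem}

\begin{theorem}\label{thm:main}
A SCR is implementable in coalition-proof equilibrium if and only if it
satisfies Condition $\kappa$. If $X$ and $\Theta$ are finite, every
implementable SCR is implemented by a finite mechanism.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Step 0: Necessity.}

Suppose $(M,g)$ implements $F$. Let $\Fam$ consist of the positions $(g(m),K)$
such that $m\in M$ and every guarantee in $K$ holds at $m$. Take such a
position, and suppose that $T$ blocks $m$ at $\theta$ by moving to $m'$. The
guarantees in $K^T$ hold at $m'$, because $m'_{-S}=m_{-S}$ for $S\supseteq T$.
Those in $J(T,g(m'),\theta)$ hold at $m'$ by \eqref{eq:holds}. So $(T,g(m'))$
is an objection to $(g(m),K)$ at $\theta$ within $\Fam$.

If $g(m)\notin F(\theta)$, some coalition blocks $m$ at $\theta$. If
$(S,x,\theta)$ holds at $m$ and $g(m)\,P_S(\theta)\,x$, some $T\subsetneq S$
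does. Thus $\Fam$ is self-supporting.

For each $(x,\theta)\in G$, choose an equilibrium $m(x,\theta)$ at $\theta$
with outcome $x$. By \eqref{eq:holds}, the guarantee $(S,x,\theta)$ holds
there for every $S$. Given $\sigma\in G^N$, put
$m^\sigma=(m_i(\sigma_i))_{i\in N}$ and $w(\sigma)=g(m^\sigma)$. If
$(S,x,\theta)\in K(\sigma)$, then $m^\sigma$ agrees with $m(x,\theta)$ outside
$S$, so the guarantee holds at $m^\sigma$. Hence
$(w(\sigma),K(\sigma))\in\Fam$, which is part (i) of the condition. Part (ii)
is immediate.

\medskip
\noindent\textbf{Step 1: The mechanism.}

Now assume Condition $\kappa$. A message of agent $i$ is a triple
$m_i=(\sigma_i,d_i,r_i)$. Here $\sigma_i\in G$ is an announcement, $d_i$ is
either $0$ or a \emph{motion} $(T,z,\theta)$ with $i\in T$, $z\in X$ and
$\theta\in\Theta$, and $r_i\in\{0,1\}^N$. The message spaces are finite when
$X$ and $\Theta$ are.

For $i<j$, agent $i$ \emph{beats} $j$ if $r_i(j)=r_j(i)$, and otherwise $j$
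beats $i$. No two agents beat each other, and an agent can beat any set of
agents whose messages are fixed. Agent $i$ \emph{backs} the motion
$(T,z,\theta)$ if $d_i=(T,z,\theta)$ and she beats every agent outside $T$.
The motion \emph{passes} if all members of $T$ back it. At most one motion
passes, since two such motions would have disjoint coalitions whose members
beat each other.

Given $m$, with announcement profile $\sigma$, let $C(m)$ be the set of
guarantees $(S,x,\theta)$ for which at least one of the following is true:
\begin{enumerate}
\item[(C1)] $(S,x,\theta)\in K(\sigma)$, and $d_j=0$ for all $j\notin S$;
\item[(C2)] $(S,x,\theta)\in I(K(\sigma))$, and for some $T\supsetneq S$ all
members of $T\setminus S$ back $(T,x,\theta)$.
\end{enumerate}
The outcome function is
\[
g(m)=\begin{cases}
z & \text{if a motion $(T,z,\theta)$ passes and $(z,C(m))$ is viable},\\
w(\sigma) & \text{otherwise}.
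\end{cases}
\]

\begin{claim}\label{cl:basic}
For every $m$, the position $(g(m),C(m))$ is viable and
$I(C(m))\subseteq I(K(\sigma))$. Whether $(S,x,\theta)\in C(m)$ depends only
on $m_{-S}$.
\end{claim}

\begin{proof}
We have $C(m)\subseteq K(\sigma)\cup I(K(\sigma))$. By Lemma~\ref{lem:free},
$(w(\sigma),C(m))$ is viable and $I(C(m))\subseteq I(K(\sigma))$. This gives
the first sentence.

Membership of $(S,x,\theta)$ in $K(\sigma)$ or in $I(K(\sigma))$ depends only
on $K(\sigma)^S$, and hence only on $\sigma_{-S}$ by \eqref{eq:silence}. For
$T\supsetneq S$, whether $i\in T\setminus S$ backs $(T,x,\theta)$ depends only
on $m_i$ and $m_{-T}$, both of which are part of $m_{-S}$.
\end{proof}

\noindent\textbf{Step 2: Minimal objections can be carried out.}

\begin{claim}\label{cl:carry}
Let $(T,z)$ be an objection to $(g(m),C(m))$ at $\theta$, and suppose that no
$U\subsetneq T$ has an objection to this position at $\theta$. Then there is
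$m'$ with $m'_{-T}=m_{-T}$, $g(m')=z$ and $J(T,z,\theta)\subseteq C(m')$.
\end{claim}

\begin{proof}
Let each member of $T$ keep her announcement, name the motion $(T,z,\theta)$,
and choose her third component so as to beat everyone outside $T$. Call the
resulting profile $m'$. Its announcement profile is still $\sigma$, and the
motion passes.

Take $U\subsetneq T$. By assumption, $C(m)$ implies $(U,g(m),\theta)$. Since
$z\,P_U(\theta)\,g(m)$, any outcome that all of $U$ prefer to $z$ they also
prefer to $g(m)$. So $C(m)$ implies $(U,z,\theta)$ too, and
Claim~\ref{cl:basic} gives $(U,z,\theta)\in I(K(\sigma))$. By (C2),
$J(T,z,\theta)\subseteq C(m')$.

Next we show that
\begin{equation}\label{eq:after}
C(m')\subseteq C(m)^T\cup J(T,z,\theta).
\end{equation}
Let $(S,x,\theta')\in C(m')$. If $T\subseteq S$, this guarantee is in $C(m)^T$
by Claim~\ref{cl:basic}. Otherwise, pick $i\in T\setminus S$. As $d'_i\ne0$,
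(C1) fails at $m'$. Thus, for some $T'\supsetneq S$, all members of
$T'\setminus S$ back $(T',x,\theta')$ at $m'$. One of them belongs to $T$. If
$i\in T'$, this is $i$ herself. If $i\notin T'$, each of them beats $i$, which
no agent outside $T$ does. Hence $(T',x,\theta')=(T,z,\theta)$, and the
guarantee lies in $J(T,z,\theta)$.

Since $(T,z)$ is an objection, \eqref{eq:after} and Lemma~\ref{lem:down} show
that $(z,C(m'))$ is viable. Therefore $g(m')=z$.
\end{proof}

\noindent\textbf{Step 3: The mechanism honors its guarantees.}

\begin{claim}\label{cl:honor}
For all $S$, $m$, $x$ and $\theta$:
\begin{enumerate}[\upshape(i)]
\item if $(S,x,\theta)\in C(m)$, then $(S,x,\theta)$ holds at $m$;
\item if $S$ has an objection to $(g(m),C(m))$ at $\theta$, then some
$T\subseteq S$ blocks $m$ at $\theta$.
\end{enumerate}
\end{claim}

\begin{proof}
We use strong induction on $|S|$, assuming both parts for all smaller
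coalitions.

(i) Let $m'_{-S}=m_{-S}$ and $g(m')\,P_S(\theta)\,x$. By Claim~\ref{cl:basic},
$(S,x,\theta)\in C(m')$ and $(g(m'),C(m'))$ is viable. By (b), some
$T\subsetneq S$ has an objection to this position at $\theta$. By part (ii)
for $T$, a proper subcoalition of $S$ blocks $m'$ at $\theta$, as required.

(ii) Choose an objection $(T,z)$ at $\theta$ with $T\subseteq S$ minimal, and
take $m'$ from Claim~\ref{cl:carry}. For each $U\subsetneq T$, part (i) for
$U$ shows that $(U,z,\theta)$ holds at $m'$. By \eqref{eq:holds}, no such $U$
blocks $m'$ at $\theta$. Hence $T$ blocks $m$ at $\theta$.
\end{proof}

\noindent\textbf{Step 4: The equilibrium outcomes.}

Let $x\in F(\theta)$, and let $m$ be a profile with $\sigma_i=(x,\theta)$ and
$d_i=0$ for all $i$. Then $g(m)=w(\sigma)=x$, and $(S,x,\theta)\in C(m)$ for
every $S$ by (C1). By Claim~\ref{cl:honor}(i) and \eqref{eq:holds}, $m$ is a
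coalition-proof equilibrium at $\theta$.

Conversely, suppose $g(m)\notin F(\theta)$. The position $(g(m),C(m))$ is
viable, so by (a) there is an objection to it at $\theta$. By
Claim~\ref{cl:honor}(ii), $m$ is blocked at $\theta$. The mechanism therefore
implements $F$. \qed

\subsection{Discussion}

In finite environments, Condition $\kappa$ can be tested directly from the
tables of preferences and of $F$.

\begin{proposition}[Complexity]\label{prop:complexity}
For finite $X$ and $\Theta$, implementability can be decided in time
$(2^n|X||\Theta|)^{O(n)}$, which is polynomial for each fixed $n$. When $n$ is
part of the input, the problem is PSPACE-hard.
\end{proposition}

The proof is in Appendix~\ref{app:complexity}.

\begin{remark}[Why the condition is recursive]
Variants of monotonicity use a fixed number of quantifier alternations over
states, outcomes, coalitions, or polynomially long chains of these. Testing
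such a condition is a problem in the polynomial hierarchy. By
Proposition~\ref{prop:complexity}, none of them characterizes implementability
on arbitrary domains unless that hierarchy equals PSPACE.
\end{remark}

\begin{remark}[Variants]
The proof of Theorem~\ref{thm:main} is unchanged if ``coalition'' means a
member of a fixed family of groups that are able to meet. Singletons alone
give Nash implementation. Moreover, preferences enter the proof only through
the fact that $u\,P_U(\theta)\,z$ and $z\,P_T(\theta)\,y$ imply
$u\,P_U(\theta)\,y$ for $U\subsetneq T$. So the theorem also holds if
$P_S(\theta)$ is read throughout as ``no member of $S$ loses and some member
gains.''
\end{remark}

\begin{remark}[Pure strategies]
The mechanism has no integer game, but it does use matching-pennies contests.
As with the classical characterizations, we make no claim about equilibria in
mixed strategies; see \citet{Jackson}.
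\end{remark}

\section{Which Voting Rules Are Implementable?}
\label{sec:voting}

In this section $X$ is finite, $|X|\ge2$, and the domain is the set $\Thst$ of
all profiles of strict rankings. Let $t_i(\theta)$ be agent $i$'s top outcome,
and let $V(x,\theta)=\{i:t_i(\theta)=x\}$ be the set of \emph{supporters} of
$x$. Given weights $\omega_i>0$, write $\omega(A)=\sum_{i\in A}\omega_i$. The
\emph{weighted plurality rule} $F^\omega$ selects the outcomes $x$ that
maximize $\omega(V(x,\theta))$.

\begin{theorem}[Plurality]\label{thm:plurality}
The rule $F^\omega$ is implementable if and only if no coalition has weight
$\omega(N)/2$. In particular, the ordinary plurality rule is implementable if
and only if $n$ is odd.
\end{theorem}

Take $\omega_i=1+2^{-i}$. Then distinct coalitions have distinct weights, and
a larger coalition always weighs more. So $F^\omega$ is plurality with ties
broken by \emph{seniority}, in favor of the tied outcome that has the
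lowest-indexed supporter. This rule is single-valued, efficient and neutral,
and it is non-dictatorial for $n\ge3$. By Theorems~\ref{thm:main}
and~\ref{thm:plurality}, a finite mechanism implements it for every $n$.

\subsection{Proof of Theorem \ref{thm:plurality}}

If $\omega(A)=\omega(N\setminus A)$, then both $a$ and $b$ are selected in
Example~\ref{ex:halves}, so $F^\omega$ is not implementable. Assume from now
on that there is no such $A$. We verify Condition $\kappa$.

\medskip
\noindent\textbf{Step 1: A family of positions.}

For $e=(x,\theta)\in G$ and a partial profile $\tau$, write $V(e)=V(x,\theta)$
and $D(e,\tau)=\{j:\tau_j\ne e\}$. Say that $e$ \emph{governs} $\tau$ if
\[
D(e,\tau)\cap V(e)=\emptyset
\quad\text{and}\quad
\omega(D(e,\tau))\le\omega(V(e)).
\]
The agents announcing $e$ then hold at least half of the weight, and hence
more than half. So at most one pair governs $\tau$. Call $\tau$ \emph{free} if
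none does. A pair that governs $\tau\setminus T$ also governs $\tau$.
Consequently,
\begin{equation}\label{eq:free}
\text{if $e$ governs $\tau$ and $j\in V(e)$, then $\tau\setminus\{j\}$ is
free.}
\end{equation}

Define $Y(\tau)\subseteq X$ as follows. If $\tau$ is free, $Y(\tau)=X$.
Otherwise, let $e=(x,\theta)$ govern $\tau$ and let $D=D(e,\tau)$. If
$D=\emptyset$, then $Y(\tau)=\{x\}$. If $D\neq\emptyset$, let $q_1,\dots,q_p$
be the longest sequence of outcomes other than $x$, possibly empty, such that
for each $k\le p$ all members of $D$ rank $q_k$ in place $k$ at $\theta$. Then
$Y(\tau)=X\setminus\{q_1,\dots,q_p\}$.

Let $\Fam$ consist of the positions $(y,K(\tau)\cup Z)$, where $y\in Y(\tau)$
and $Z$ is a set of vacuous guarantees. Each $Y(\sigma)$ is nonempty, and it
contains $x$ when all agents announce $(x,\theta)$. So it is enough to show
that $\Fam$ is self-supporting.

Fix $(y,K(\tau)\cup Z)\in\Fam$. We use only pairs $(T,z)$ in which $T$ is a
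singleton or consists of supporters of $z$ at the state $\theta$ in question.
Then $J(T,z,\theta)$ contains only vacuous guarantees. By \eqref{eq:silence},
such a pair is an objection within $\Fam$ as soon as $z\,P_T(\theta)\,y$ and
$z\in Y(\tau\setminus T)$.

\medskip
\noindent\textbf{Step 2: Requirement (a).}

Let $y\notin F^\omega(\theta)$. Choose $z\in F^\omega(\theta)$ and put
$T=V(z,\theta)$. If $\tau\setminus T$ is free, use $(T,z)$. Otherwise some $e$
governs $\tau\setminus T$, and hence $\tau$, and
\[
\omega(V(e))\ge\omega(T)>\omega(V(y,\theta)).
\]
Thus some $j\in V(e)$ has $t_j(\theta)\ne y$. By \eqref{eq:free}, we can use
$(\{j\},t_j(\theta))$.

\medskip
\noindent\textbf{Step 3: Requirement (b).}

Let $(S,x,\theta)\in K(\tau)$ and $y\,P_S(\theta)\,x$. Put $e=(x,\theta)$ and
$D=D(e,\tau)$. Then $D\subseteq S$ and $S\cap V(e)=\emptyset$. We show that
$|D|\ge2$ and that some $j\in D$ has an objection at $\theta$ within $\Fam$.
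This suffices, because then $\{j\}\subsetneq S$.

\smallskip\noindent\emph{Case 1: $e$ governs $\tau$.}
Since $y\in Y(\tau)$ and $y\ne x$, the set $D$ is nonempty. If it were a
singleton, $Y(\tau)$ would exclude every outcome that its member prefers to
$x$, including $y$. So $|D|\ge2$. By the maximality of $p$, some $j\in D$ has
a best outcome $z\ne y$ in $Y(\tau)$ at $\theta$. Silencing $j$ leaves $D$
unchanged, so $z\in Y(\tau\setminus\{j\})$. Use $(\{j\},z)$.

\smallskip\noindent\emph{Case 2: $e$ does not govern $\tau$.}
Then $\omega(D)>\omega(V(e))$. Since $x$ wins at $\theta$, the members of $D$
do not all have the same top at $\theta$, and in particular $|D|\ge2$. It is
enough to find $j\in D$ such that $t_j(\theta)\ne y$ and $\tau\setminus\{j\}$
is free, for then we can use $(\{j\},t_j(\theta))$. This is immediate if
$\tau$ is free.

Otherwise some $e'\ne e$ governs $\tau$. Let $B$ be the set of agents
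announcing $e'$, so that $V(e')\subseteq B\subseteq D$ and
$V(e)\subseteq N\setminus B$. If some $j\in V(e')$ has $t_j(\theta)\ne y$, we
are done by \eqref{eq:free}. If not, then
\[
\omega(V(e'))\le\omega(V(y,\theta))\le\omega(V(e))
\le\omega(N\setminus B)<\omega(B).
\]
Hence there is $j\in B\setminus V(y,\theta)$, and
$\omega((N\setminus B)\cup\{j\})>\omega(V(e'))$. So $e'$ does not govern
$\tau\setminus\{j\}$, which is therefore free. \qed

\subsection{Other Scoring Rules and Condorcet Rules}

A \emph{scoring rule} gives $s_k$ points to each voter's $k$th choice, where
$s_1\ge\dots\ge s_{|X|}=0$ and $s_1>0$, and selects all outcomes with the
highest total. Plurality is the case $s_2=0$. A rule is
\emph{Condorcet-consistent} if it selects $c$ alone whenever $c$ defeats every
other outcome by a strict majority.

\begin{proposition}\label{prop:others}
Let $|X|\ge3$.
\begin{enumerate}[\upshape(i)]
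\item If $n=3$ or $n\ge5$, no Condorcet-consistent rule is implementable.
\item Each scoring rule other than plurality fails to be implementable for all
sufficiently large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
An implementable rule has two properties. First, no selected outcome is
strictly preferred by all agents to another selected outcome, since $N$ could
block by moving from one equilibrium to the other. Second, if
$x\in F(\theta)$, and every agent whose ranking differs between $\theta$ and
$\theta'$ puts $x$ first at $\theta'$, then $x\in F(\theta')$. Indeed, a
coalition that blocks the relevant equilibrium at $\theta'$ contains none of
these agents. Blocking depends only on the members' preferences, so the
coalition would also block at $\theta$.

(i) Split $N$ into three groups, each smaller than $n/2$. Let their rankings
begin with $(a,b,c)$, $(b,c,a)$ and $(c,a,b)$, respectively. Take a selected
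outcome $x$; by symmetry we may assume $x\notin\{b,c\}$. Let the first group
switch to a ranking that begins with $(x,c)$. Now $c$ defeats $b$ with the
first and third groups, and defeats every other outcome with the second and
third. So $x$ is no longer selected, contrary to the second property.

(ii) If $s_1=s_2$, the first property fails when all rankings coincide. So let
$s_1>s_2>0$, and write $n=2k$ or $n=2k+1$ with $k\ge2$. Let $k$ voters rank
$a$ first, two of them with $b$ last and the rest with $b$ second. Let $k$
voters do the same with $a$ and $b$ exchanged. If $n$ is odd, the remaining
ranking begins with $(c,a,b)$.

The score of $a$ is at least $ks_1+(k-2)s_2$, and it exceeds that of $b$ by an
amount in $[0,s_2]$. Every other outcome scores at most $s_1+2ks_2$. So $a$ is
selected for large $k$. Now let the two supporters of $a$ who rank $b$ last
move it to second place. Then $b$ gains $2s_2$ and overtakes $a$, contrary to
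the second property.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

Condition $\kappa$ characterizes coalition-proof implementation with no
assumption on the environment. The planner must be able to reconcile the
guarantees attached to the equilibria she wants. Once she can, the further
guarantees that make deviations self-enforcing come at no cost. In finite
environments this yields finite mechanisms and a decision procedure. In
voting, it singles out plurality among the scoring rules for large
electorates.

\paragraph{Randomized agreements.}
Our agents agree on pure message profiles. If they could randomize or
correlate their messages, the contests in our mechanism might acquire
equilibria of their own, and objections would have to be made to lotteries.
Whether an analogue of Lemma~\ref{lem:free} leads to a characterization in
that setting remains open.

\appendix

\section{Proof of Proposition \ref{prop:complexity}}
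\label{app:complexity}

\subsection*{The algorithm}

With the convention $K^\emptyset=K$, call a set of guarantees \emph{layered}
if it has the form
\[
K(\tau)\cup\bigcup_{k=1}^{p}J(T_k,z_k,\theta_k)^{W_k},
\]
where $\tau$ is a partial profile, $0\le p\le n$,
$T_1\supsetneq\dots\supsetneq T_p$, and $W_k\subseteq N$. There are at most
$(1+|X||\Theta|)^n(1+4^n|X||\Theta|)^n$ layered sets, each with at most
$2^n|X||\Theta|$ elements.

If $K$ is layered, so is $K^T\cup J(T,z,\theta)$. Indeed, passing to $K^T$
replaces $\tau$ by $\tau\setminus T$ and each $W_k$ by $W_k\cup T$. The $k$th
term becomes empty unless $T\subsetneq T_k$. After dropping the terms for
which this inclusion fails, we can append $J(T,z,\theta)$ as a new last term.

Start with all positions $(y,K)$ in which $K$ is layered. Repeatedly delete a
position that violates (a) or (b) within the current family. The family that
remains is self-supporting. No viable position is ever deleted, because its
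objections lead to viable positions with layered sets. So the procedure finds
exactly the viable positions with layered sets. Every $K(\sigma)$ is layered,
and Condition $\kappa$ can be read off. The running time is
$(2^n|X||\Theta|)^{O(n)}$.

\subsection*{Hardness}

Deciding the truth of a quantified Boolean formula
$Q_1v_1\cdots Q_pv_p\,\varphi$, with $\varphi$ in conjunctive normal form, is
PSPACE-complete \citep{SM}. We may assume that $p\ge1$ and that every clause
has at least two distinct literals.

Let $\Lambda$ be the set of all $2p$ literals, and put
\[
N=\{0\}\cup\Lambda,\qquad X=\{s,c\}\cup\{a_\ell,b_\ell:\ell\in\Lambda\}.
\]
Let $A_0=\{c\}$ and $A_k=\{a_{v_k},a_{\neg v_k}\}$ for $1\le k\le p$. Let
$B_0=X\setminus\{s\}$ and $B_\ell=\{b_\ell\}$ for $\ell\in\Lambda$. In each
state an agent \emph{likes} a set of outcomes: she prefers these to the rest
and is otherwise indifferent. Agents who are not mentioned like nothing. There
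are four types of state.
\begin{enumerate}
\item For each $j\in N$, a \emph{veto state} $\theta^j$, in which every agent
other than $j$ likes $B_j$. Here $F=X$.
\item A \emph{start state}, in which agent $0$ likes $\{c\}$. Here $F=\{c\}$.
\item \emph{Variable states.} If $v_k$ is existential, there is one state in
which each of its two literals $\ell$ likes $\{a_\ell\}$. If $v_k$ is
universal, there is a separate state for each of its literals $\ell$, in which
$\ell$ likes $\{a_\ell\}$. Here $F=X\setminus A_{k-1}$.
\item For each clause, a \emph{clause state}, in which agent $0$ likes the
outcomes $b_\ell$ with $\ell$ in the clause. Here $F=X\setminus A_p$.
\end{enumerate}
This environment can be built in polynomial time. Outside the veto states,
different agents like disjoint sets, so only singletons can block.

\medskip
\noindent\emph{If $F$ is implementable, the formula is true.}
Let $m_j^*$ be $j$'s message in an equilibrium at $\theta^j$ with outcome $s$.
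This message rules out $B_j$ whatever the others send, since otherwise
$N\setminus\{j\}$ would block by moving to an outcome that is best for all its
members. So the profile $(m_j^*)_{j\in N}$ yields $s$. It is not an
equilibrium at the start state, and hence agent $0$ can move to $c$.

A profile with outcome in $A_{k-1}$ is not an equilibrium at any state of
$v_k$. Thus some literal $\ell$ of $v_k$ can move to $a_\ell$ if $v_k$ is
existential, and each of the two can do so if $v_k$ is universal. Read such a
move as making $\ell$ true. This defines a strategy for the existential
player. After $p$ such moves the outcome lies in $A_p$. So for every clause,
agent $0$ can move to some $b_\ell$ with $\ell$ in that clause. Agent $\ell$
is then no longer sending $m_\ell^*$, which means that $\ell$ was made true.
The strategy therefore wins.

\medskip
\noindent\emph{If the formula is true, $F$ is implementable.}
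Let $W(\tau)$ be the set of agents $j$ such that $\tau_j=(x,\theta^j)$ for
some $x\notin B_j$. The non-vacuous guarantees in $K(\tau)$ are of two kinds.
Those of the \emph{first kind} have the form $(S,x,\theta^j)$ with
$j\in W(\tau)$, and only outcomes in $B_j$ are preferred by $S$ to $x$. Those
of the \emph{second kind} have the form $(\{j\},x,\theta)$, where $\theta$ is
a variable or clause state in which $j$ likes some outcome but not $x$.

Call an assignment to $v_1,\dots,v_k$ \emph{winning} if it leaves the rest of
the formula true. The empty assignment is winning. Let $\Fam$ consist of the
positions $(y,K(\tau))$ such that:
\begin{itemize}
\item $y\notin B_j$ for all $j\in W(\tau)$;
\item if $y\in A_k$ and $|W(\tau)|\ge2$, then some winning assignment to
$v_1,\dots,v_k$ has all its true literals outside $W(\tau)$;
\item for each $(\{j\},x,\theta)\in K(\tau)$ of the second kind,
$y\in F(\theta)$ and $j$ does not like $y$ at $\theta$.
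\end{itemize}
The premise of (b) never holds at such a position. For (a), note that an
objection by a single agent $j$ removes $j$ from $W(\tau)$, and removes all
guarantees of the second kind except those against $\{j\}$. There are three
cases in which $y\notin F(\theta)$.

If $\theta$ is the start state, use $(\{0\},c)$. Any remaining guarantee of
the second kind concerns a clause state, where $c$ is selected and is not
liked.

If $\theta$ is a state of $v_k$, then $y\in A_{k-1}$. Hence $0\notin W(\tau)$,
and there is no guarantee of the second kind against a literal of $v_k$. Use
$(\{\ell\},a_\ell)$ for a literal $\ell$ that likes $a_\ell$ at $\theta$. When
$|W(\tau)|\ge2$, choose $\ell$ so that the extended assignment is still
winning. This is possible if $v_k$ is existential and automatic if it is
universal.

If $\theta$ is a clause state, then $y\in A_p$. Hence $0\notin W(\tau)$, and
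there is no guarantee of the second kind against $\{0\}$. The clause has a
literal $\ell\notin W(\tau)$, either because $|W(\tau)|\le1$ or because the
winning assignment satisfies the clause. Use $(\{0\},b_\ell)$.

In each case the resulting position lies in $\Fam$, so $\Fam$ is
self-supporting. It contains $(s,K(\sigma))$ for every $\sigma$. It also
contains $(x,K(\sigma))$ when all agents announce $(x,\theta)$, because
$W(\sigma)$ is then empty or equals $\{j\}$ with $x\notin B_j$, and every
guarantee of the second kind involves the pair $(x,\theta)$ itself. Thus
Condition $\kappa$ holds, and Theorem~\ref{thm:main} completes the proof. \qed

\end{document}
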